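\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{q}[prop]{Question}
\def\CC{{\mathbb C}}
\def\p{\partial}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\def\B{{\mathcal B}}
\def\PP{{\mathcal P}}
\def\NN{{\mathcal N}}
\def\RR{{\mathcal R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Ricci iteration on K\"ahler manifolds\\ of positive bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a Fano manifold of complex dimension $n$. The Ricci iteration with time step $\tau\in(0,1]$ is the sequence of K\"ahler metrics in $2\pi c_1(M)$ determined from $\omega_0$ by
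\begin{equation}
\frac{\omega_{j+1}-\omega_j}{\tau}=\omega_{j+1}-\Ric(\omega_{j+1}).
\label{eq:iteration}
\end{equation}
It is the implicit discretization of the normalized K\"ahler-Ricci flow. By the theorem of Bando and Mok, the flow preserves the positivity of the bisectional curvature. Does the iteration do the same? We show that the discrete Bando-Mok theorem is true in dimensions one and two, and false in every higher dimension.

\begin{theo}\label{th:surface}
Let $n\le 2$ and $0<\tau\le1$. If $\omega_0$ has positive bisectional curvature, then so does every $\omega_j$.
\end{theo}

\begin{rem}
No smallness of $\tau$ in terms of $\omega_0$ is required.
\end{rem}

Together with the convergence theorem of Darvas and Rubinstein \cite{DR}, this gives a discrete form of the theorem of Chen and Tian \cite{CT1} on surfaces.

\begin{cor}\label{cor:converge}
Let $n=2$ and $\tau=1$. If $\omega_0$ has positive bisectional curvature, then the iteration consists of metrics of positive bisectional curvature, and it converges smoothly, modulo automorphisms, to the Fubini-Study metric.
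\end{cor}

\begin{theo}\label{th:higher}
There is an absolute constant $\Lambda_0$ with the following property. Suppose that $n\ge3$, $0<\tau\le1$ and $(n+1)/\tau\ge\Lambda_0$. Then $\CC P^n$ carries a K\"ahler metric $\omega_0\in 2\pi c_1$ of positive bisectional curvature such that $\omega_1$ has negative bisectional curvature on some pair of orthogonal vectors.
\end{theo}

Thus positivity can be lost for all small steps in each dimension $n\ge3$, and for all steps in large dimensions. When $\tau=1$, equation (\ref{eq:iteration}) reads $\Ric(\omega_1)=\omega_0$. So we obtain a statement about the solutions of the Calabi problem.

\begin{cor}\label{cor:calabi}
Let $\omega$ be a K\"ahler metric on $\CC P^n$ whose Ricci form is a K\"ahler metric of positive bisectional curvature. If $n=2$, then $\omega$ has positive bisectional curvature. This implication is false for all sufficiently large $n$.
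\end{cor}

\begin{rem}
The metric $\omega_0$ of Theorem \ref{th:higher} depends on $\tau$. The theorem also shows that the positivity of the orthogonal bisectional curvature is not preserved.
\end{rem}

\begin{rem}
We do not decide the individual pairs $(n,\tau)$ with $n\ge3$ and $(n+1)/\tau<\Lambda_0$. These include $n=3$, $\tau=1$.
\end{rem}

We now recall some earlier work. Nadel \cite{Nadel} studied periodic points of the Ricci operator on K\"ahler metrics. The iteration (\ref{eq:iteration}) was introduced by Rubinstein \cite{Rubinstein} (see also Keller \cite{Keller}), who proposed it as an elliptic counterpart of the flow. Darvas and Rubinstein \cite{DR} proved its convergence modulo automorphisms on K\"ahler-Einstein manifolds. For the flow, the preservation of positive bisectional curvature is due to Bando \cite{Bando} in dimensions up to three and to Mok \cite{Mok} in general, and the convergence under this condition is due to Chen and Tian \cite{CT1,CT2}. We know of no earlier result on the corresponding preservation question for the iteration. A related result for real Monge-Amp\`ere equations is the two-dimensional curvature estimate of Klartag and Kolesnikov \cite{KK}.

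The proofs of Bando and Mok rest on Hamilton's maximum principle \cite{Hamilton86}, which reduces the matter to an algebraic inequality for the curvature tensor. This reduction is not available for (\ref{eq:iteration}). The curvature of $\omega_j=(1-\tau)\omega_{j+1}+\tau\Ric(\omega_{j+1})$ contains a term of the form $\tau^2|\nabla\Ric|^2$. It is absent from the flow, and its sign is unfavorable for the maximum principle.

Both theorems come from an analysis of this term. We show that it can be absorbed when the curvature is nonnegative on all symmetric $2$-tensors. To do so, we let a null tensor vary to first order around the point in question. This device is familiar from the tensor maximum principle of Andrews \cite{Andrews}. We combine it with a continuity argument, in the manner of Berger \cite{Berger} and Caffarelli-Friedman \cite{CF}. On a surface every symmetric $2$-tensor is a product of two vectors, so nonnegative bisectional curvature is enough. In dimension three this is no longer so, and we find explicit polynomial potentials for which the extra term wins. We then implant them in a small region of the Fubini-Study metric.

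Section 2 fixes the notation and states the results that we quote. Section 3 proves the maximum principle. In Section 4 we reduce the construction on $\CC P^n$ to $\CC^3$, with estimates independent of $n$ and $\tau$. Section 5 contains the local models. The theorems are proved in Section 6, and Section 7 lists some remarks and questions.

\section{Setup and known results}

\subsection{Notations}

Let $\omega=\ddb\Phi$ be a K\"ahler metric in local coordinates, and put $g_{i\bar j}=\Phi_{i\bar j}$. Subscripts denote ordinary derivatives. For constant vectors $x,y\in\CC^n$ we write $\Phi_{x\bar y}=x^i\,\overline{y^j}\,\Phi_{i\bar j}$, and similarly for higher derivatives. The symbols $\nabla$ and $\Delta=\sum\p_i\p_{\bar i}$ always refer to the Euclidean metric. We have
\[
R_{i\bar jk\bar l}=-\Phi_{ik\bar j\bar l}+g^{p\bar q}\,\Phi_{ik\bar q}\Phi_{p\bar j\bar l},\qquad
\Ric(\omega)=-\ddb\log\det(g_{i\bar j}).
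\]
For a real function $u$ put
\[
\B u\,(x,y)=-u_{xy\bar x\bar y}.
\]
The bisectional curvature of $\omega$ is then
\begin{equation}
R^\Phi(x,y)=\B\Phi\,(x,y)+g^{p\bar q}\,\Phi_{xy\bar q}\,\overline{\Phi_{xy\bar p}}.
\label{eq:bisectional}
\end{equation}
The curvature also defines a Hermitian form on symmetric $2$-tensors,
\[
\RR(A,B)=R_{i\bar jk\bar l}\,A^{ik}\,\overline{B^{jl}}.
\]
If $A=x\odot y=\frac12(x\otimes y+y\otimes x)$, then $\RR(A,A)=R^\Phi(x,y)$. Since every binary quadratic form over $\CC$ is a product of linear forms, we get the following.

\begin{lem}\label{lem:binary}
If $n\le2$ and the bisectional curvature is nonnegative, then $\RR\ge0$.
\end{lem}

\subsection{The Ricci iteration}

Given a K\"ahler metric $\theta\in2\pi c_1(M)$, one step of (\ref{eq:iteration}) consists in solving
\begin{equation}
(1-\tau)\,\omega+\tau\Ric(\omega)=\theta.
\label{eq:step}
\end{equation}
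Write $\Ric(\theta)-\theta=\ddb h_\theta$ with $\int_M(e^{h_\theta}-1)\theta^n=0$, and $\omega=\theta+\ddb\varphi$. After adding a constant to $\varphi$, equation (\ref{eq:step}) becomes
\[
\omega^n=e^{h_\theta+\frac{1-\tau}{\tau}\varphi}\,\theta^n.
\]
By Aubin \cite{Aubin} and Yau \cite{Yau}, there is a unique solution $\omega=T_\tau(\theta)$ for $0<\tau\le1$. The linearized equation is invertible (modulo constants if $\tau=1$). By the implicit function theorem and uniqueness, $T_\tau$ is continuous in the $C^\infty$ topology. It fixes every K\"ahler-Einstein metric in $2\pi c_1(M)$.

\begin{theo}\label{th:DR}{\rm \cite{DR}}
Suppose that $M$ admits a K\"ahler-Einstein metric and $\tau=1$. Then there are automorphisms $\sigma_j$ of $M$ such that $\sigma_j^*\omega_j$ converges smoothly to a K\"ahler-Einstein metric.
\end{theo}

\subsection{Results on the K\"ahler-Ricci flow}

A compact K\"ahler manifold of positive bisectional curvature is biholomorphic to $\CC P^n$ \cite{Mori,SY}. We need the following theorem, which for $n=1$ is due to Hamilton \cite{Hamilton88}.

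\begin{theo}\label{th:flow}{\rm \cite{Bando,Mok,CT1,CT2}}
Let $\theta_0\in2\pi c_1(\CC P^n)$ have positive bisectional curvature. Then the solution of $\p_t\theta_t=\theta_t-\Ric(\theta_t)$ has positive bisectional curvature for all $t\ge0$. It converges smoothly to a K\"ahler-Einstein metric $\theta_\infty$ of constant positive holomorphic sectional curvature.
\end{theo}

\section{The maximum principle}

The result of this section is local and holds in every dimension.

\begin{prop}\label{prop:null}
Let $\omega$ be a K\"ahler metric with $\RR\ge0$ near a point $o$. Let $a\ge0$ be a constant such that $\theta=a\omega+\Ric(\omega)$ is positive. If the bisectional curvature of $\omega$ vanishes on a pair of vectors $x,y$ at $o$, then that of $\theta$ is nonpositive on this pair.
\end{prop}

\begin{proof}
Choose normal coordinates centered at $o$ and a potential $\Phi$ of $\omega$ whose Taylor polynomial of degree six is $|z|^2$ plus terms of bidegree $(p,q)$ with $p,q\ge2$. Put $A=x\odot y$. Since $\RR\ge0$ and $\RR(A,A)=0$ at $o$, the tensor $A$ is in the kernel of $\RR$ there. This means that $\Phi_{xy\bar j\bar l}(0)=0$ for all $j,l$. By the choice of coordinates it follows that
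\begin{equation}
\Phi_{xy\bar q}=O(|z|^2),\qquad \Phi_{ik\bar q}=O(|z|).
\label{eq:orders}
\end{equation}

Fix a vector $v$, and consider the tensor field $B(z)=A+z\odot v$. By (\ref{eq:orders}),
\[
\RR(B,B)=-\Phi_{xy\bar x\bar y}-2\re\sum_m\bar z_m\Phi_{xy\bar m\bar v}
-\sum_{l,m}z_l\bar z_m\Phi_{lv\bar m\bar v}+O(|z|^4).
\]
This function is nonnegative and vanishes at $0$. Its Laplacian at $0$ is therefore nonnegative:
\begin{equation}
0\le-\Delta\Phi_{xy\bar x\bar y}-2\re\Delta\Phi_{xy\bar v}+\Ric(v,\bar v).
\label{eq:test}
\end{equation}

A potential of $\theta$ is $\Psi=a\Phi-\log\det(\Phi_{i\bar j})$. The matrix $H=(\Phi_{i\bar j}-\delta_{ij})$ satisfies $H_{i\bar j}=-R_{i\bar jk\bar l}(0)z_k\bar z_l+O(|z|^3)$, so
\[
\Psi=a\Phi+n-\Delta\Phi+\tfrac12\tr H^2+O(|z|^6).
\]
Let $R_{x\bar y}$ denote the matrix $(R_{i\bar jk\bar l}\,x^k\overline{y^l})$ at $0$. Then at $0$ we have
\[
\Psi_{xy\bar v}=-\Delta\Phi_{xy\bar v},\qquad
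\Psi_{xy\bar x\bar y}=-\Delta\Phi_{xy\bar x\bar y}+Q,
\]
where
\[
Q=\tr(R_{x\bar x}R_{y\bar y})+\tr(R_{x\bar y}R_{y\bar x}).
\]
The matrices $R_{x\bar x}$ and $R_{y\bar y}$ are nonnegative, and $R_{y\bar x}$ is the adjoint of $R_{x\bar y}$. Hence $Q\ge0$. Since $\Ric(\omega)\le\theta$, inequality (\ref{eq:test}) gives
\[
0\le\Psi_{xy\bar x\bar y}+2\re\Psi_{xy\bar v}+\Psi_{v\bar v}\qquad\text{for all }v.
\]
By (\ref{eq:bisectional}), the minimum of the right side over $v$ is exactly $-R^\Psi(x,y)$.
\end{proof}

\section{Curvature estimates for invariant metrics}

In Sections 4 and 5 we assume $n\ge3$, and we put
\[
k=n-3,\qquad \Lambda=\frac{n+1}{\tau}.
\]
The letters $C$ and $c$ denote positive constants independent of $n$ and $\tau$. On $\CC^3$ define
\[
\Phi_\Lambda=\Lambda\log\Bigl(1+\frac{|z|^2}{\Lambda}\Bigr),\qquad
N=\frac12\sum_{i=1}^3(z_i\p_i+\bar z_i\p_{\bar i}).
\]

\subsection{Reduction to three variables}

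Use homogeneous coordinates $[w:z]$ on $\CC P^n$, with $w\in\CC^{k+1}$ and $z\in\CC^3$. Let $\Phi$ be a smooth real function on $\CC^3$ which is invariant under $z\mapsto e^{it}z$ and equals $\Phi_\Lambda$ outside a compact set. Put
\[
\omega[\Phi]=\ddb\Bigl(\Lambda\log|w|^2+\Phi(z/|w|)\Bigr).
\]
The form $\omega[\Phi_\Lambda]=\Lambda\ddb\log(|w|^2+|z|^2/\Lambda)$ is a Fubini-Study metric with Einstein constant $\tau$. The form $\omega[\Phi]$ agrees with it near $\{w=0\}$. So $\omega[\Phi]$ is a smooth $U(k+1)$-invariant form in the class $2\pi c_1/\tau$.

\begin{lem}\label{lem:reduction}
Suppose that $\Phi$ is strictly plurisubharmonic and $N\Phi<\Lambda$.
\begin{enumerate}
\item The form $\omega=\omega[\Phi]$ is K\"ahler, and $(1-\tau)\omega+\Ric(\omega)=\omega[\Psi]$, where
\begin{equation}
\Psi=(1-\tau)\Phi-\log\det(\Phi_{i\bar j})-k\log\Bigl(1-\frac{N\Phi}{\Lambda}\Bigr).
\label{eq:Psi}
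\end{equation}
\item On vectors tangent to the slice $\{w=(1,0,\dots,0)\}\cong\CC^3$, the bisectional curvature of $\omega$ is $R^\Phi$.
\item Suppose that at a point $z_0\in\CC^3$ we have $R^\Phi>0$, $\ddb N\Phi>0$ and $N\Phi+N^2\Phi<\Lambda$. Then $\omega$ has positive bisectional curvature at all points with $z/|w|=z_0$.
\end{enumerate}
\end{lem}

\begin{proof}
By invariance it suffices to compute in the chart $w=(1,w')$ at $w'=0$. Put $h=\Lambda-N\Phi$. The potential in this chart is
\[
\Phi(z)+h|w'|^2-\tfrac12(h-N^2\Phi)|w'|^4+O(|w'|^6).
\]
So the metric is positive at $w'=0$, with determinant $h^k\det(\Phi_{i\bar j})$. For $\Phi=\Phi_\Lambda$ this determinant is $\Lambda^ke^{-\tau\Phi_\Lambda}$. The ratio $\omega^n/\omega[\Phi_\Lambda]^n$ is an invariant function, so it is determined by these values. This gives (\ref{eq:Psi}).

Write tangent vectors as $(x,x')$ and $(y,y')$ in $\CC^3\oplus\CC^k$. By the same expansion, their bisectional curvature is
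\[
R^\Phi(x,y)+\sum_{\alpha=1}^k\mathcal M(y'_\alpha x+x'_\alpha y)
+(h-N^2\Phi)\bigl(|x'|^2|y'|^2+|\langle x',y'\rangle|^2\bigr),
\]
where $\mathcal M$ is the Hermitian form with matrix $(N\Phi)_{i\bar j}+h_ih_{\bar j}/h$. This proves (2). Under the assumptions of (3) the three terms are nonnegative, and for two nonzero tangent vectors at least one of them is positive.
\end{proof}

\subsection{Expansion to second order}

Put $\ell=1+|z|$. For a function $\phi$ on $\CC^3$ we use the pointwise norm
\[
\|\phi\|=\sum_{j=0}^6\ell^{\,j-4}|\nabla^j\phi|.
\]
Define
\[
\PP=1-\tau+\tau N-\Delta,\qquad
\NN(\phi)(x,y)=\frac12\,\B\Bigl(\sum_{i,j}|\phi_{i\bar j}|^2\Bigr)(x,y)+\sum_j|(\PP\phi)_{xy\bar j}|^2.
\]
From now on $x,y$ are Euclidean unit vectors in $\CC^3$, and we often omit them. By the Leibniz rule,
\begin{equation}
|\B\PP\phi|\le C\|\phi\|,\qquad
|\NN(\phi)-\NN(\phi')|\le C\ell^2(\|\phi\|+\|\phi'\|)\,\|\phi-\phi'\|.
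\label{eq:bilinear}
\end{equation}

\begin{lem}\label{lem:expansion}
There is an absolute constant $\delta>0$ such that the following holds. Let $\Phi=\Phi_\Lambda+\phi$, and consider a point at which $\ell^2(\Lambda^{-1}+\|\phi\|)\le\delta$. Then the function $\Psi$ of {\rm(\ref{eq:Psi})} is defined near this point. At the point, $\Phi$, $\Psi$ and $N\Psi$ are strictly plurisubharmonic, the numbers $N\Phi$, $N\Psi$ and $N\Psi+N^2\Psi$ are less than $\Lambda$, and
\begin{equation}
R^\Psi\ge\frac1{2\Lambda}+\B\PP\phi+\NN(\phi)-C\Bigl(\frac{\ell^2}{\Lambda}\|\phi\|+\ell^4\|\phi\|^3\Bigr).
\label{eq:main}
\end{equation}
\end{lem}

\begin{proof}
Write $f=O_4(b)$ if $|\nabla^jf|\le Cb\,\ell^{-j}$ for $0\le j\le4$ at the given point. Then $\phi$ and $N\phi$ are $O_4(\ell^4\|\phi\|)$, and $\phi_{i\bar j}=O_4(\ell^2\|\phi\|)$.

Let $G$ be the complex Hessian of $\Phi_\Lambda$, and put $h_\Lambda=\Lambda-N\Phi_\Lambda=\Lambda/(1+|z|^2/\Lambda)$. By (\ref{eq:Psi}),
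\[
\Psi-\Phi_\Lambda=(1-\tau)\phi-\log\det\bigl(I+G^{-1}(\phi_{i\bar j})\bigr)-k\log\bigl(1-N\phi/h_\Lambda\bigr).
\]
We have $G^{-1}=I+O_4(\ell^2/\Lambda)$. Since $k/\Lambda=\tau-4/\Lambda$, we also have $k/h_\Lambda=\tau+O_4(\ell^2/\Lambda)$. Expand the first logarithm to second order and the second one to first order. The remainder of the latter is $O_4(\ell^8\|\phi\|^2/\Lambda)$, because $k\le\Lambda$. Using $\ell^2\|\phi\|\le\delta$, we get
\begin{equation}
\Psi=\Phi_\Lambda+\PP\phi+\frac12\sum_{i,j}|\phi_{i\bar j}|^2+O_4\Bigl(\frac{\ell^6}{\Lambda}\|\phi\|+\ell^6\|\phi\|^3\Bigr).
\label{eq:expansion}
\end{equation}
In particular, both $\Phi$ and $\Psi$ are $|z|^2+O_4(\delta\ell^2)$. For small $\delta$ this gives every assertion except (\ref{eq:main}).

At the origin, $\Lambda\B\Phi_\Lambda=1+|\langle x,y\rangle|^2$. By scaling and continuity, $\B\Phi_\Lambda\ge1/(2\Lambda)$ when $|z|^2\le\delta\Lambda$. Applying $\B$ to (\ref{eq:expansion}) thus bounds the first term of (\ref{eq:bisectional}) from below.

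For the second term, (\ref{eq:expansion}) gives
\[
|\Psi_{xy\bar j}-(\PP\phi)_{xy\bar j}|\le C\ell(\Lambda^{-1}+\|\phi\|^2),\qquad
|\Psi_{i\bar j}-\delta_{ij}|\le C\ell^2(\Lambda^{-1}+\|\phi\|).
\]
Moreover $|(\PP\phi)_{xy\bar j}|\le C\ell\|\phi\|$. Hence the second term of (\ref{eq:bisectional}) is at least
\[
\sum_j|(\PP\phi)_{xy\bar j}|^2-C\ell^2\|\phi\|(\Lambda^{-1}+\|\phi\|^2)-C\ell^4\|\phi\|^2(\Lambda^{-1}+\|\phi\|).
\]
Adding the two bounds proves (\ref{eq:main}).
\end{proof}

\section{The local models}

For unit vectors $x,y\in\CC^3$ put
\[
d_i=x_iy_i\quad(i=1,2,3),\qquad \xi_i=x_iy_3+x_3y_i\quad(i=1,2),\qquad \zeta=x_1y_2+x_2y_1.
\]
Then $\p_x\p_y=\sum d_i\p_i^2+\sum\xi_i\p_i\p_3+\zeta\p_1\p_2$. So $\B u$ and $\NN(u)$ are Hermitian forms in $(d,\xi,\zeta)$. We have
\begin{equation}
1\le2|d|^2+|\xi|^2+|\zeta|^2=1+|\langle x,y\rangle|^2\le2.
\label{eq:norm}
\end{equation}
Because the tensor $x\odot y$ has rank at most two, its components also satisfy
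\begin{equation}
2|\zeta d_3|\le|\xi|^2+2|d|^2.
\label{eq:rank}
\end{equation}
To see this, let $\alpha_i=x_iy_3$ and $\beta_i=x_3y_i$ for $i=1,2$. Then $\zeta d_3=\alpha_1\beta_2+\alpha_2\beta_1$, $\xi_i=\alpha_i+\beta_i$ and $\alpha_i\beta_i=d_id_3$. Therefore
\[
2|\zeta d_3|\le|\alpha|^2+|\beta|^2\le|\xi|^2+2|d_3|(|d_1|+|d_2|),
\]
which gives (\ref{eq:rank}).

If $D^j$ is a constant coefficient derivative of order $j$, then
\begin{equation}
D^j\PP=(\PP+\tfrac j2\tau)D^j.
\label{eq:commute}
\end{equation}
Put $\PP'=\PP+2\tau$ and $s=|z_3|^2$. Then
\begin{equation}
\PP's^j=\bigl(1+(j+1)\tau\bigr)s^j-j^2s^{j-1}.
\label{eq:powers}
\end{equation}

\subsection{The first order term}

For $0<\kappa<1$ and $L\ge1$ define
\[
p=-(|z_1|^2+|z_2|^2)\Bigl(2s+\frac{s^2}{4}\Bigr)-2\kappa\re(z_1z_2\bar z_3^2)\Bigl(1+\frac s6\Bigr)-L^5\sum_{i=1}^3|z_i|^4.
\]
This polynomial is invariant under $z\mapsto e^{it}z$.

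\begin{lem}\label{lem:first}
If $L$ is large in terms of $\kappa$, then on $\{|z|\le L\}$ we have
\[
\B\PP p\ge\frac{1-\kappa}{2}\,(|d|^2+|\xi|^2).
\]
\end{lem}

\begin{proof}
We have
\begin{equation}
p_{12}=-\kappa\bar z_3^2\Bigl(1+\frac s6\Bigr),\qquad
p_{12\bar3}=-\kappa\bar z_3\Bigl(2+\frac s2\Bigr),\qquad
p_{12\bar3\bar3}=-\kappa(2+s).
\label{eq:p12}
\end{equation}
So in $\B p$ the component $\zeta$ is paired only with $d_3$. Also $p_{i3\bar j\bar3}=-(2+s)\delta_{ij}$ for $i,j\le2$. The last term of $p$ contributes $4L^5|d|^2$. Every other term of $\B p$ pairs $d_3$ with $\xi_1$, $\xi_2$ or $d_3$, and its coefficient is a polynomial of degree at most two, independent of $L$.

By (\ref{eq:powers}), the function $b=\PP'(2+s)$ equals $(1+2\tau)(1+s)$, so $1\le b\le3\ell^2$. Using (\ref{eq:commute}) and then (\ref{eq:rank}), we find
\begin{align*}
\B\PP p&\ge b\bigl(|\xi|^2+2\kappa\re(\zeta\bar d_3)\bigr)+4L^5|d|^2-C\ell^2(|\xi||d|+|d|^2)\\
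&\ge\frac{1-\kappa}{2}|\xi|^2+\Bigl(4L^5-\frac{C\ell^4}{1-\kappa}\Bigr)|d|^2.
\end{align*}
Since $\ell\le2L$, the lemma follows.
\end{proof}

\subsection{The second order term}

Lemma \ref{lem:first} gives nothing on the pair $(e_1,e_2)$, where $d=\xi=0$. There the sign is decided at second order. Let
\[
q=|z_1z_2|^2\,\mu(s),
\]
where $\mu$ is a real polynomial.

\begin{lem}\label{lem:second}
There are absolute constants $\kappa\in(0,1)$ and $\eta>0$ with the following property. For each $\tau\in[0,1]$ there is a polynomial $\mu$ of degree at most three, independent of $L$ and with coefficients bounded uniformly in $\tau$, such that
\begin{enumerate}
\item $\mu(0)\ge\eta$;
\item the coefficient of $|\zeta|^2$ in $\B\PP q+\NN(p)$ equals $\eta$ at every point of $\CC^3$.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficient in question is the value at $(x,y)=(e_1,e_2)$. It has three parts.

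First, $\B\PP q$ contributes $-\PP'\mu$, by (\ref{eq:commute}).

Second, consider $\frac12\sum|p_{i\bar j}|^2$. The entry $p_{1\bar1}$ does not involve $z_2$, the entry $p_{2\bar2}$ does not involve $z_1$, and $p_{1\bar2}=0$. The entries $p_{1\bar3}$ and $p_{2\bar3}$ are real linear in $(z_1,z_2)$. So only
\[
p_{3\bar3}=-(|z_1|^2+|z_2|^2)(2+s)-\kappa\re(z_1z_2\bar z_3^2)-4L^5s
\]
contributes, and its contribution is $-(2+s)^2-\kappa^2s^2/4$.

Third, by (\ref{eq:commute}) and (\ref{eq:p12}), we have $(\PP p)_{12\bar1}=(\PP p)_{12\bar2}=0$ and
\[
(\PP p)_{12\bar3}=-\kappa(1+2\tau)\,\bar z_3\Bigl(1+\frac s2\Bigr).
\]

The coefficient of $|\zeta|^2$ is therefore $W_\kappa-\PP'\mu$, where
\[
W_\kappa(s)=\kappa^2(1+2\tau)^2\,s\Bigl(1+\frac s2\Bigr)^2-(2+s)^2-\frac{\kappa^2s^2}{4}.
\]
By (\ref{eq:powers}), $\PP'$ is invertible on polynomials in $s$ of degree at most three, and
\[
(\PP'^{-1}s^j)(0)=\frac{(j!)^2}{(1+\tau)(1+2\tau)\cdots(1+(j+1)\tau)}.
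\]
With $m=1+2\tau$ we have
\[
W_1=-4+(m^2-4)s+\Bigl(m^2-\frac54\Bigr)s^2+\frac{m^2}{4}s^3.
\]
Substituting, we obtain
\[
(\PP'^{-1}W_1)(0)=\frac{1-5\tau+8\tau^2+44\tau^3+48\tau^4}{(1+\tau)(1+2\tau)(1+3\tau)(1+4\tau)}.
\]
This is positive on $[0,1]$, because $1-5\tau+8\tau^2$ has no real zero.

Now put $\mu=\PP'^{-1}(W_\kappa-\eta)$, so that (2) holds. By the compactness of $[0,1]$, property (1) holds for all $\tau$ when $\kappa$ is close to $1$ and $\eta$ is small.
\end{proof}

We fix these $\kappa$, $\eta$ and $\mu$ for the rest of the paper.

\subsection{A radial term}

Cutting off $p$ and $q$ creates curvature of both signs. We will dominate it by a radial potential which vanishes to high order at the origin. Put
\[
\lambda_0(z)=|z|^{200}(1+|z|^2)^{-100-3/4}.
\]

\begin{lem}\label{lem:radial}
There is a smooth radial function $v_0$ on $\CC^3$ such that, for all $\tau\in[0,1]$,
\[
\B\bigl((1-\tau+\tau N)v_0\bigr)\ge c\lambda_0,\qquad
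|\nabla^jv_0|\le C\lambda_0|z|^{4-j}\quad(0\le j\le6).
\]
\end{lem}

\begin{proof}
Let $r=|z|^2$, $D=r\,d/dr$ and $F(r)=r^{102}(1+r)^{-100-3/4}=r^2\lambda_0$. On radial functions $N=D$. On smooth functions vanishing to second order at $r=0$, the operator
\[
Jg(r)=\int_0^1g(tr)\,t^{-2}\,dt
\]
preserves inequalities and satisfies $(D-1)Jg=g$. For $0\le t\le1$ we have $t^{102}F(r)\le F(tr)\le t^{5/4}F(r)$. Hence $F/101\le JF\le4F$.

Let $f=J^5F$ and $v_0=-f(|z|^2)$. Then
\begin{equation}
cF\le(D-1)^jf\le CF\quad(0\le j\le5),\qquad |(D-1)^6f|\le CF.
\label{eq:radial}
\end{equation}
This gives the bounds on $\nabla^jv_0$.

For any function $g(r)$, the form $\B(-g)$ at the point $(\sqrt r,0,0)$ is diagonal in $(d,\xi,\zeta)$, by the rotational symmetry in $z_2$ and $z_3$. Explicitly,
\begin{align*}
r^2\B(-g)={}&|d_1|^2\,D^2(D-1)^2g+(|\xi_1|^2+|\zeta|^2)\,D(D-1)^2g\\
&+(2|d_2|^2+2|d_3|^2+|\xi_2|^2)\,D(D-1)g.
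\end{align*}
Take $g=(1+\tau(D-1))f$, and write $D=1+(D-1)$. By (\ref{eq:radial}), each of the three coefficients is at least $cF$. The lemma follows from (\ref{eq:norm}) and unitary invariance.
\end{proof}

\section{The proof of main theorems}

\begin{proof}[Proof of Theorem \ref{th:surface}]
It suffices to treat one step. We have $M=\CC P^n$. Let $\theta_t$ be the flow of Theorem \ref{th:flow} with $\theta_0=\omega_0$. Then $t\mapsto T_\tau(\theta_t)$ is continuous on $[0,\infty]$ in the $C^\infty$ topology. Let $I$ be the set of $t\in[0,\infty]$ for which $T_\tau(\theta_t)$ has positive bisectional curvature. It is open, and it contains $\infty$ because $T_\tau(\theta_\infty)=\theta_\infty$.

Let $t$ be in the closure of $I$. Then $\omega=T_\tau(\theta_t)$ has nonnegative bisectional curvature, so $\RR\ge0$ by Lemma \ref{lem:binary}. The metric
\[
\frac{1-\tau}{\tau}\,\omega+\Ric(\omega)=\frac{\theta_t}{\tau}
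\]
has positive bisectional curvature. By Proposition \ref{prop:null}, the bisectional curvature of $\omega$ does not vanish on any pair of nonzero vectors. Thus $t\in I$, so $I$ is closed. Hence $0\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:higher}]
Put
\[
\epsilon=\Lambda^{-2/5},\qquad L=\Lambda^{1/200},\qquad L'=\Lambda^{9/20}.
\]
The symbol $o(\cdot)$ refers to $\Lambda\to\infty$, uniformly in $n$, $\tau$, the point and the unit vectors. Note that
\begin{equation}
\epsilon^3=o(\Lambda^{-1}),\qquad \Lambda^{-1}=o(\epsilon^2),\qquad \epsilon L^{24}=o(1).
\label{eq:scales}
\end{equation}
Fix a smooth radial function $\chi$ which equals $1$ for $|z|\le1$ and $0$ for $|z|\ge2$. Define
\[
u=\chi(z/L)\,(\epsilon p+\epsilon^2q),\qquad
v=\chi(z/L')\,\epsilon L^{10}v_0(z/L),\qquad \phi=u+v.
\]
The function $\phi$ is invariant under $z\mapsto e^{it}z$ and is supported in $\{|z|\le2L'\}$. Let $\Phi=\Phi_\Lambda+\phi$, and let $\Psi$ be given by (\ref{eq:Psi}).

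\smallskip
\emph{Step 1: the size of $\phi$.} On $\{|z|\le2L\}$ we have $\|p\|\le CL^5$ and $\|q\|\le CL^6$. So $\|u\|\le C\epsilon L^5$ there, and $u=0$ elsewhere.

Put $\lambda(z)=\epsilon L^6\lambda_0(z/L)$. We claim that
\begin{equation}
\|v\|\le C(\lambda+\epsilon^3)\ \text{ on }\CC^3,\qquad
\B\PP v\ge c\lambda-C\epsilon^3\ \text{ for }|z|\le L'.
\label{eq:v}
\end{equation}
Indeed, Lemma \ref{lem:radial} gives $|\nabla^jv|\le C\lambda|z|^{4-j}$ for $j\le6$. Since $N$ commutes with dilations, it also gives $\B\PP v\ge c\lambda-C\lambda|z|^{-2}$ for $|z|\le L'$. This proves (\ref{eq:v}) outside a ball of fixed radius. Inside that ball, $\lambda$ and $\|v\|$ are at most $C\epsilon L^{-194}\le C\epsilon^3$. The claim follows.

We have $\lambda\le\epsilon L^6$ and $\lambda\le\epsilon L^{15/2}|z|^{-3/2}$. So on $\{|z|\le2L'\}$,
\[
\ell^2(\Lambda^{-1}+\|\phi\|)\le C\bigl(\Lambda^{-1/10}+\epsilon L^8\sqrt{L'}\bigr)=o(1).
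\]
Thus Lemma \ref{lem:expansion} applies on this ball when $\Lambda$ is large. Outside it, $\Phi=\Psi=\Phi_\Lambda$. In particular $\omega[\Phi]$ and $\omega[\Psi]$ are K\"ahler metrics.

\smallskip
\emph{Step 2: $R^\Psi>0$ for $L\le|z|\le2L'$.} By Step 1, (\ref{eq:bilinear}) and (\ref{eq:main}),
\[
R^\Psi\ge\frac1{2\Lambda}+\B\PP\phi-o(1)\|\phi\|.
\]
For $L\le|z|\le2L$ we have $\lambda\ge c\epsilon L^6$. Hence $\|u\|=o(\lambda)$ for all $|z|\ge L$. By (\ref{eq:v}) and (\ref{eq:scales}), for $L\le|z|\le L'$ we obtain
\[
R^\Psi\ge\frac1{2\Lambda}+c\lambda-o(\lambda)-C\epsilon^3>0.
\]
For $L'\le|z|\le2L'$ we have $\lambda\le\Lambda^{-83/80}$. So $\|\phi\|=o(\Lambda^{-1})$ there, and again $R^\Psi>0$.

\smallskip
\emph{Step 3: $R^\Psi>0$ for $|z|\le L$.} Here $\phi=\epsilon p+\epsilon^2q+v$ and $\|\phi\|\le C\epsilon L^6$. The last term of (\ref{eq:main}) is therefore $O(\epsilon^3L^{22})=o(\epsilon^2)$. By (\ref{eq:bilinear}) and (\ref{eq:v}),
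\[
|\NN(\phi)-\epsilon^2\NN(p)|\le C\epsilon L^8(\lambda+\epsilon^2L^6)=o(\lambda+\epsilon^2).
\]
The error $o(\lambda)$ is absorbed by the term $c\lambda$ in (\ref{eq:v}). We get
\[
R^\Psi\ge\epsilon\,\B\PP p+\epsilon^2\bigl(\B\PP q+\NN(p)\bigr)-o(\epsilon^2).
\]
Put $\sigma=(|d|^2+|\xi|^2)^{1/2}$. The Hermitian form $\B\PP q+\NN(p)$ has coefficients of size $O(L^{12})$. Lemmas \ref{lem:first} and \ref{lem:second} now give
\begin{align*}
R^\Psi&\ge c\epsilon\sigma^2+\eta\epsilon^2|\zeta|^2-C\epsilon^2L^{12}\sigma-o(\epsilon^2)\\
&\ge\tfrac12c\epsilon\sigma^2+\eta\epsilon^2|\zeta|^2-C\epsilon^3L^{24}-o(\epsilon^2).
\end{align*}
By (\ref{eq:norm}) we have $2\sigma^2+|\zeta|^2\ge1$. So by (\ref{eq:scales}) the right side is positive for large $\Lambda$.

\smallskip
\emph{Step 4: conclusion.} Apply Lemma \ref{lem:reduction}(3) to $\Psi$. By Steps 2 and 3 and Lemma \ref{lem:expansion}, the metric $\omega[\Psi]$ has positive bisectional curvature where $|z|\le2L'|w|$. On the rest of $\CC P^n$ it is a Fubini-Study metric. So it has positive bisectional curvature everywhere.

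On the other hand, $\Phi$ is even, so its third derivatives vanish at $z=0$. We have $p_{12\bar1\bar2}=0$, and $v$ vanishes to order greater than four at $0$. Hence at the origin
\[
R^\Phi(e_1,e_2)=\frac1\Lambda-\epsilon^2\mu(0)\le\Lambda^{-1}-\eta\Lambda^{-4/5}<0
\]
for large $\Lambda$. By Lemma \ref{lem:reduction}(2), this is a bisectional curvature of $\omega[\Phi]$. The vectors $e_1$ and $e_2$ are orthogonal, since $\Phi_{i\bar j}(0)=\delta_{ij}$.

Finally put $\omega_0=\tau\,\omega[\Psi]$ and $\omega_1=\tau\,\omega[\Phi]$. Both lie in $2\pi c_1$, and Lemma \ref{lem:reduction}(1) says that $(1-\tau)\omega_1+\tau\Ric(\omega_1)=\omega_0$. By uniqueness, $\omega_1=T_\tau(\omega_0)$. All the lower bounds imposed on $\Lambda$ were absolute, so the theorem is proved.
\end{proof}

Corollary \ref{cor:converge} follows from Theorems \ref{th:surface} and \ref{th:DR}, since the K\"ahler-Einstein metric in $2\pi c_1(\CC P^2)$ is unique up to automorphisms \cite{BM}. Corollary \ref{cor:calabi} is the case $\tau=1$ of the two main theorems, after rescaling $\omega$ into the class $2\pi c_1$.

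\section{Concluding Remarks}

The assumption $n\le2$ entered the proof of Theorem \ref{th:surface} only through Lemma \ref{lem:binary}. Symmetry can take its place.

\begin{rem}
Theorem \ref{th:surface} holds on every $\CC P^n$ for metrics invariant under $U(n_1)\times U(n_2)$, where $n_1+n_2=n+1$ and $n_1,n_2\ge1$. At a general point, the isotropy group contains a torus whose weights on symmetric $2$-tensors are distinct. So $\RR$ is diagonal in a basis of the form $e_i\odot e_j$, and nonnegative bisectional curvature implies $\RR\ge0$. Both the flow and $T_\tau$ preserve the symmetry, so the same proof applies.
\end{rem}

We end with two questions that our methods do not answer.

\begin{q}
What is the smallest $n$ for which the implication in Corollary \ref{cor:calabi} fails? Our construction needs the radius $\sqrt\Lambda$ of the background metric to be large, so it gives no information when $n=3$ and $\tau=1$.
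\end{q}

\begin{q}
For $n\ge3$, is there an open convex cone of curvature tensors which contains that of the Fubini-Study metric, implies positive bisectional curvature, and is preserved by $T_\tau$ for all $0<\tau\le1$?
\end{q}

\end{document}
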